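\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Counting knots by petal number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the number of knots with petal number at most $n$ up to a polynomial factor: it lies between $(n-C)!$ and $(n-1)!$ for an absolute constant $C$. The proof recovers almost all of a petal permutation from linking numbers and triple linking numbers in the universal cover of a handlebody. As a consequence, a property that fails with superpolynomially small probability for a random petal diagram holds for almost all knots, ordered by petal number.
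\end{abstract}

\section{Introduction}

A knot projection is a petal diagram \cite{ACD} if all its strands pass straight through one multi-crossing and none of the resulting loops, the petals, is nested in another. Every knot $K$ has such a projection, and the least possible number of petals is the petal number $p(K)$. A petal diagram is specified by the cyclic list of the heights of its strands. Knots are thus encoded by permutations, and a basic question is how redundant this code is. Let $N(n)$ be the number of knot types with $p(K)\le n$.

Petal numbers have mostly been studied for special families, notably torus knots \cite{ACD,KNY,Nie}. Nie's construction \cite{Nie} assigns a knot with at most $2n+1$ petals to each pair of permutations in $S_n$, but does not say when these knots are distinct. Even-Zohar, Hass, Linial and Nowik \cite{EHLN} asked how many knots appear, and proved $N(2n-1)=\Omega(2.68^n)$. Factorial bounds are known for related invariants. Malyutin and Stupakov \cite{MS} found $\lfloor (n+4)/11\rfloor!$ oriented prime knots of arc index at most $n$. Kolpakov and Rivin \cite{KR} placed the number of knots with at most $n$ sticks between $n^{(2/3+o(1))n}$ and $n^{(3+o(1))n}$. For the crossing number, the base of the exponential growth is unknown; see \cite{AVM}. This paper determines $N(n)$ up to a polynomial factor.

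We work with an open version of petal diagrams. Let $\Delta$ be the disk in the $xy$-plane with diameter $\{0\}\times[0,1]$, called the \emph{stem}. Mark $m$ interior points of the stem. They cut it into $m+1$ \emph{windows}. The vertical segments through these points in the ball $\Delta\times[-2,2]$ are the \emph{posts}, and $V$ is their complement in the ball. Let $n$ be even, and let $h=(h_1,\dots,h_n)$ be a list of distinct unmarked heights in $(0,1)$. Draw a curve in $\Delta$, between two fixed points on the left half of $\partial\Delta$, which crosses the stem exactly at $h_1,\dots,h_n$, in this order. Lift it to $V$ by $z=\tau x$, where the slope $\tau$ increases from $1$ to $2$ along the curve. The result is the \emph{petal arc} $\alpha(h)$ of length $n$. Two arcs are \emph{equivalent} if they are related by isotopies in $V$ fixing the endpoints, and by tying and untying local knots.

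In Section~\ref{sec:2} we close petal arcs into knots with little loss.

\begin{theorem}\label{main-1}
For each $m\ge5$ there are a constant $C$ and an assignment of a knot $K(h)$ to each petal arc $\alpha(h)$ with the following properties. If $\alpha(h)$ has length $n\ge2$, then $p(K(h))\le n+C$. The arcs of length $n$ that give any one knot type fall into at most $n^C$ equivalence classes.
\end{theorem}

The main work is to show that a typical petal arc nearly determines the order of its heights. After preparations in Sections~\ref{sec:3} and~\ref{sec:4}, we prove the following in Section~\ref{sec:5}.

\begin{theorem}\label{main-2}
There are constants $m\ge5$ and $C$ such that, for all large even $n$, the petal arcs of length $n$ form at least $n!/n^C$ equivalence classes.
\end{theorem}

Together they give our main result.

\begin{theorem}\label{main-3}
There is an integer $C$ such that $(n-C)!\le N(n)\le(n-1)!$ for all $n\ge C$.
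\end{theorem}

\begin{proof}
Theorems~\ref{main-1} and~\ref{main-2} give $N(n+C')\ge n!/n^{C'}$ for some $C'$ and all large even $n$, which implies the lower bound. For odd $n$, adding trivial petals gives each knot with $p(K)\le n$ a diagram with exactly $n$ petals, and there are $(n-1)!$ such diagrams. For even $n$ we have $N(n)=N(n-1)$.
\end{proof}

The polynomial precision lets us pass from random diagrams to knot types.

\begin{corollary}
Let $\mathcal P$ be a set of knot types. Suppose that, for every $a$, a uniformly random diagram with $n$ petals represents a member of $\mathcal P$ with probability $O(n^{-a})$. Then, for every $a$, the proportion of $\mathcal P$ among knots with petal number at most $n$ is $O(n^{-a})$.
\end{corollary}

\begin{proof}
For odd $n$, the proportion is at most the probability times $(n-1)!/N(n)\le n^{C}$.
\end{proof}

Our constant $C$ is very large, and we do not obtain an asymptotic formula for $N(n)$.

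Two of the underlying ideas have precedents. Malyutin and Stupakov also count knots by placing a variable piece in a recognizable frame. They use pure braids in a satellite construction whose size grows with the braid, whereas our frame has bounded size. Lifting a knot to the universal cover to obtain invariants is well established; see for example \cite{Sch,CSW}.

\section{Construction of knots from petal arcs}\label{sec:2}

We use two known results. The first is the petal algorithm of \cite[Theorem 2.1 and Corollary 2.3]{ACD}, in the form given in \cite[Section 2]{EHLN}. Take a knot diagram with a base point. Suppose that a simple closed curve through the base point meets the diagram transversally in $j$ points, and separates the crossings first reached along the overstrand from the other crossings. Then the petal number is at most $j+1$.

The second is the splitting theorem of Bonahon and Siebenmann \cite{BS}. View a prime knot as an orbifold with cone angle $\pi$. It has a minimal splitting along essential tori and Conway spheres into atoroidal and Seifert fibered pieces, and this splitting is unique up to isotopy. In particular, disjoint hyperbolic suborbifolds bounded by essential Conway spheres are simultaneously isotopic to pieces of the splitting.

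Let $R$ be the two-string tangle obtained as the quotient of the figure-eight knot exterior by a strong inversion. It is a hyperbolic orbifold, so its mapping class group is finite.

\begin{proof}[Proof of Theorem~\ref{main-1}]
Let $\Gamma$ be the $4$-valent graph on the vertices $1,\dots,m$ with \emph{chain edges} $(i,i+1)$, a \emph{main edge} $(1,m)$, and $m$ \emph{post edges}
\[(1,2),\ (1,3),\ (2,4),\ (3,5),\ \dots,\ (m-2,m),\ (m-1,m).\]
The post edges form a Hamiltonian cycle, and so do the other edges. Hence $\Gamma$ has no cut vertex, and every edge cut has at least four edges.

Let $E$ be the ball complementary to $\Delta\times[-2,2]$ in $S^3$. Write $E$ as a row of balls $E_1,\dots,E_m$ joined by $m-1$ tubes. Do this so that the cores of the tubes, the posts and $\alpha(h)$ realize the chain edges, the post edges and the main edge, with $E_i$ as the vertex $i$. Put a copy of $R$ in each $E_i$, with its strings following a fixed Euler circuit of $\Gamma$. These choices are independent of $n$ and $h$. Call the resulting knot $K(h)$.

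Rotate each post about its midpoint, through negative slopes, to a chord in the plane $z=0$. It never meets $\alpha(h)$. Project to the $xy$-plane, and choose the base point so that $\alpha(h)$ is traversed last. Crossings in the left half of $\Delta$ are then first reached along the overstrand, and those in the right half along the understrand. The diagram outside $\Delta$ is fixed. So the stem extends to a separating curve with $n+O(1)$ intersection points, and $p(K(h))\le n+O(1)$.

Untie local knots of $\alpha(h)$ until none is left. This gives an arc $\alpha^\circ$, whose closure $K^\circ$ is a connected summand of $K(h)$. We claim that $K^\circ$ is prime and that the spheres $\partial E_i$ are essential. Let $W$ be the complement of the balls $E_i$. Since $R$ is irreducible with incompressible boundary, an innermost disk argument reduces the claim to the same two properties for $W$.

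\begin{enumerate}[label=(\alph*)]
\item A sphere in $W$ meeting the edges twice has all vertices on one side. Its other side is a ball containing a subarc of one edge. On the main edge this subarc is unknotted, by the choice of $\alpha^\circ$. Every other edge lies on a cycle avoiding the main edge. A knotted subarc there would embed a nontrivial knot group in $\pi_1(V)$, which is free.
\item Consider a disk in $W$ which meets the edges at most once, and whose boundary splits the four ends on $\partial E_i$ into two pairs. All degrees are even, so the disk misses the edges. Then $i$ is a cut vertex, which is impossible.
\end{enumerate}

Thus the $E_i$ are pieces of the characteristic splitting of $K^\circ$. The knot $K(h)$ has $O(n^2)$ crossings, so it has $O(n^2)$ prime factors, and its double branched cover has simplicial volume $O(n^2)$. Simplicial volume is additive along spheres and incompressible tori \cite{So}. Hence each prime factor has $O(n^2)$ pieces isomorphic to $R$. For a given knot type there are therefore only polynomially many ways to choose a prime factor, an ordered list of $m$ pieces, and identifications of these pieces with $R$ up to isotopy.

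Suppose that $h$ and $h'$ give the same knot type and the same choices. Then some homeomorphism $f$ of $S^3$ takes $K^\circ(h)$ to $K^\circ(h')$ and is the identity on every $E_i$. We may assume that $f$ preserves the $i$th tube and acts on it by $t_i$ full twists. On $\partial E$ it is then a product of Dehn twists along the belt curves $\gamma_i$ of the tubes.

Fix $i$, and keep only the $i$th and $(i+1)$st posts in the list above. They form a rational tangle preserved by $f$. Among the belt curves, only $\gamma_i$ is essential in its four-punctured boundary. This curve separates the ends of each of the two posts, so it is not the compressing curve of the tangle. As $f$ preserves the compressing curve, $t_i=0$.

So $f$ restricts to a homeomorphism of the trivial tangle of posts which is the identity on the boundary sphere. Such a homeomorphism is isotopic to the identity relative to the sphere. Hence $\alpha(h)$ and $\alpha(h')$ are equivalent.
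\end{proof}

\section{Linking of lifts}\label{sec:3}

The universal cover of $\Delta$ minus the marked points is tiled by copies of the two half-disks, which we call \emph{rooms}. They are glued along copies of the windows, which we call \emph{edges}, in the pattern of a tree. The \emph{color} of an edge is the window it covers. The deck group acts simply transitively on the edges of each color.

Let $A$ be the lift of a petal arc $\alpha$ starting at a fixed lift of its initial point. Its $t$th \emph{passage} crosses an edge $e_t$ at height $h_t$, with sign $\eps_t=(-1)^{t-1}$. The \emph{trunk} is the geodesic of the tree from the first room of $A$ to the last.

In this section $\alpha$ and $\alpha'$ are equivalent petal arcs with lifts $A$ and $A'$. They have the same trunk, and so the same signed number of passages through each edge. A room or edge is \emph{visited} if $A$ or $A'$ enters it. The visited rooms form a disk $U$.

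A local knot lifts to local knots on single components. So for distinct nontrivial deck transformations $g_1,g_2$, the tangles $(A,g_1A,g_2A)$ and $(A',g_1A',g_2A')$ are link homotopic relative to their endpoints.

\begin{definition}
A deck transformation $g\ne1$ is \emph{ordered} if, in all rooms shared by $A$ and $gA$ and in all rooms shared by $A'$ and $gA'$, the first lift has smaller slopes than the second, or if in all these rooms it has larger slopes.
\end{definition}

\begin{lemma}\label{first}
If $g$ is ordered, then
\[\Lambda(g)=\sum_{s,t\,:\ e_t=ge_s}\eps_s\eps_t\sgn(h_t-h_s)\]
has the same value for $\alpha$ and $\alpha'$.
\end{lemma}

\begin{proof}
The lift with larger slopes passes over the other exactly at their crossings in right-hand rooms. The signed number of these crossings is a link homotopy invariant. In one right-hand room, both lifts are unions of chords with ends on the stem. Up to a fixed sign, their intersection number is $\frac12\sum\eps_s\eps_t\sgn(h_t-h_s)$, where $t$ and $s$ run over the passages of $A$ and $gA$ on the boundary of the room. Pairs on different edges contribute products of signed numbers of passages, which depend only on the trunk. Each edge bounds exactly one right-hand room, so the remaining pairs add up to $\frac12\Lambda(g)$.
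\end{proof}

This invariant does not see the order in which passages occur along the arc. For that we use triple linking. For functions $\varphi,\psi$ on the passages of an arc, put
\[[\varphi,\psi]=\sum_{s<t}\bigl(\varphi(s)\psi(t)-\psi(s)\varphi(t)\bigr).\]
For a deck transformation $g$, put
\[\varphi_g(t)=\eps_t\sum_{s\,:\ ge_s=e_t,\ h_s>h_t}\eps_s.\]

\begin{lemma}\label{second}
Suppose that $g_1$, $g_2$ and $g_1^{-1}g_2$ are ordered. Write $B_i=g_iA$ and $B_i'=g_iA'$, and assume the following.
\begin{enumerate}[label=(\alph*)]
\item The passages of $B_1\cup B_2$ and of $B_1'\cup B_2'$ through edges bounding rooms of $U$ correspond bijectively. The bijection preserves components, edges, signs, the order along each component, and the order of heights on each edge.
\item Below corresponding passages, $A$ and $A'$ cross that edge the same signed number of times.
\item Neither $B_1,B_2$ nor $B_1',B_2'$ share a room outside $U$.
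\end{enumerate}
Then $[\varphi_{g_1},\varphi_{g_2}]$ has the same value for $\alpha$ and $\alpha'$.
\end{lemma}

\begin{proof}
Slide the primed tangle along the edges until corresponding passages coincide. Then homotope each $B_i'$ to $B_i$, within the rooms of $U$ and within the branches outside $U$. By (a), (c) and the ordering hypothesis, this requires only self-crossing changes.

Over each room of $U$ choose a plane $z=\tau x$ whose slope compares with those of $B_1$ and $B_2$ as the slopes of $A$ and $A'$ do. These pieces form a disk that $B_1\cup B_2$ meets only at passages. Push $A$ and $A'$ into the punctured disk. By (b), the loop $\gamma$ formed by $A$ and the reverse of $A'$ is null-homologous there.

Let $\Pi$ be the group of the complement of $B_1\cup B_2$ modulo the third term of its lower central series. It is the free nilpotent group of class two on the meridians at the initial endpoints. The class in $\Pi$ of a third component, closed up along the boundary, is a link homotopy invariant \cite{Mi,HL}. So $\gamma$ is trivial in $\Pi$.

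The class of $\gamma$ in $[\Pi,\Pi]\cong\mathbb Z$ is the signed area of the closed plane curve obtained by integrating the two linking cocycles along $\gamma$. On the punctured disk, linking with $B_i$ is represented by $\pm\varphi_{g_i}$, since this function counts crossings with the segments joining the bottom of each edge to the punctures. The area is therefore, up to sign, half the difference of the two values of $[\varphi_{g_1},\varphi_{g_2}]$.
\end{proof}

The area in this proof depends only on the cohomology classes of the two cocycles. The function equal to $\eps_t$ on all passages through one edge, and to zero elsewhere, is a coboundary. So the conclusion also holds with such a function in place of either $\varphi_{g_i}$.

\section{Typical petal arcs}\label{sec:4}

Let $q=10^4$, let $k$ be a large constant, and let $n$ be large. Put
\[\ell=\lceil\log n\rceil,\qquad \eta=n^{-0.001},\qquad \rho=n^{-0.997},\qquad \sigma=n^{-0.98},\qquad M=n\eta^2\rho=n^{0.001}.\]
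We take $m+1=2q+k$ windows. Their lengths do not affect Theorem~\ref{main-2}, so we may choose them. The \emph{rare} windows $a_1,b_1,\dots,a_q,b_q$ have length $\eta$, and the other $k$ windows have equal lengths. Cut every window into \emph{segments} of length between $\rho$ and $2\rho$.

Choose $h_1,\dots,h_n$ independently and uniformly in $(0,1)$. The colors of the passages form a word, which we reduce by cancelling adjacent equal letters. A cancellation scheme for a word of length $v$ labels each letter as opening, closing or surviving, so there are at most $3^v$ schemes. Each cancelled pair, and each surviving letter of prescribed color, has probability at most $1/k$. Hence
\begin{equation}\label{words}
\Pr(\text{reduced length}<v/2)\le(3k^{-1/4})^v,\qquad
\Pr(\text{prescribed reduction})\le(3k^{-1/2})^v.
\end{equation}
So the following holds with probability $1-o(1)$.

\begin{enumerate}[label=(T\arabic*)]
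\item Every subword of length $v\ge\ell$ has reduced length at least $v/2$. No two disjoint subwords with lengths in $[\ell,2\ell]$ have equal or mutually reversed reductions.
\end{enumerate}

The \emph{position} of an edge, or of a passage through it, is the distance along the trunk of the nearest point of the trunk. Two edges or passages are \emph{near} if their positions differ by at most $C_1\ell$, where $C_1$ is a large constant.

\begin{lemma}\label{geometry}
Let $\alpha$ and $\alpha'$ be equivalent arcs satisfying \textup{(T1)}, possibly equal.
\begin{enumerate}[label=(\alph*)]
\item Passages of one arc whose positions differ by $O(\ell)$ are $O(\ell)$ steps apart. Passages that are not near occur in the order of their positions.
\item Let $g\ne1$. The rooms in $U\cap gU$ form a set of diameter $O(\ell)$, with a constant independent of $C_1$. In particular, if $e=gf$ and $e^*=gf^*$ are four visited edges, then $e$ is near $e^*$ and $f$ is near $f^*$.
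\item If $e=gf$ for visited edges $e,f$ that are not near, then $g$ is ordered.
\end{enumerate}
\end{lemma}

\begin{proof}
By (T1), a lift never returns to a room after $\ell$ or more steps. So it stays within distance $\ell$ of the trunk and never retreats along it by more than $\ell$. In $v$ steps its position therefore increases by at least $v/2-O(\ell)$. This gives (a).

Suppose that the trunk and its translate by $g$ share $4\ell$ edges. On this overlap $g$ acts as a shift or a reflection of the trunk. Iterating the shift if it is short, we find two disjoint stretches of $\ell$ trunk edges with equal or reversed color words. They are reductions of disjoint subwords of length at most $2\ell$, contrary to (T1). This gives (b). Part (c) follows from (a) and (b) when $C_1$ is large.
\end{proof}

A \emph{pattern} of type $i$ consists of three consecutive trunk edges, the first of color $a_i$ and the third of color $b_i$. Its \emph{span} runs from the first passage through its first edge to the last passage through its third edge. By (T1), a span has fewer than $\ell$ passages. The pattern is \emph{clean} if its span has just three passages, and then the middle one is a \emph{probe} of type $i$. Type $i$ is \emph{available} in every window except $a_i$ and $b_i$. A \emph{repeat} is a passage in a span whose edge was crossed earlier in that span.

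We also name three kinds of pairs of passages.
\begin{itemize}
\item A pair is \emph{close} if its heights differ by at most $\sigma$.
\item A pair is \emph{tight} if both passages cross the same edge and at most one of $h_1,\dots,h_n$ lies strictly between their heights.
\item A pair $s,t$ of one color with consecutive heights is \emph{loose} if $s$ is near $t$, or if there is a disjoint pair $s^*,t^*$ with consecutive heights such that $e_t=ge_s$ and $e_{t^*}=ge_{s^*}$ for the same $g$.
\end{itemize}

\begin{definition}
Let $C_2$ be a large constant. A petal arc is \emph{typical} if it satisfies (T1) and the following.
\begin{enumerate}[label=(T\arabic*),start=2]
\item Any $\ell^2$ consecutive passages include at most $1000$ of rare color.
\item For $j\le3$, the close pairs within a union of $j$ runs of $\ell^2$ consecutive passages contain no forest with $j+1$ edges.
\item Every segment contains at most $4n\rho$ passages, at most $M/100$ repeats, and at least $M/2$ probes of each available type.
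\item At most $M\ell$ patterns have in their span two passages through one edge with heights within $6\rho$. There are at most $C_2$ tight pairs and at most $C_2\ell$ loose pairs.
\end{enumerate}
\end{definition}

\begin{lemma}\label{typical}
The random arc is typical with probability at least $1/2$.
\end{lemma}

\begin{proof}
Condition (T2) fails with probability at most $n(2q\eta\ell^2)^{1001}=o(1)$. Condition (T3) fails with probability at most $\sum_{j\le3}n^j\ell^{O(1)}\sigma^{j+1}=o(1)$. In the remaining counts we include only configurations permitted by (T1).

Fix a segment $I$. A passage $t$ is a probe of type $i$ in $I$ if $h_t\in I$, its two neighbors have colors $a_i$ and $b_i$, and these colors do not occur again within $\ell+1$ steps of $t$. The expected number of such $t$ is at least $(1-o(1))M$.

A repeat can be cancelled against the previous passage through its edge. So a repeat in $I$ is a cancelled letter of a subword of length $3+2j<\ell$ that reduces to the colors of a pattern. The expected number of such letters is at most
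\[2qM\sum_{j\ge1}(3+2j)\,3^{3+2j}k^{-j}\le M/200.\]
Both counts are sums of indicators, each depending only on heights within $\ell+1$ steps. Split the sums into residue classes modulo $2\ell+3$, and apply Chernoff's bound to each class. The failure probability is $\exp(-\Omega(M/\ell))$, and the count of all passages in $I$ is easier. So (T4) holds with probability $1-o(1)$.

For the first count in (T5), one of the two passages is cancelled. Replace the condition on its cancelled pair by the condition on the two heights, which has probability at most $12\rho$. The same sum over schemes gives expectation $O(M)$.

For a tight pair, the word between the two passages reduces to the empty word. Given the heights in this word, the condition on the two heights has probability $O(1/n)$. By \eqref{words}, the expected number of tight pairs is $O(1)$.

The expected number of near loose pairs is $O(\ell)$. For the other loose pairs, Lemma~\ref{geometry} shows that the stretches from $t$ to $t^*$ and from $s$ to $s^*$ are disjoint and have length $O(\ell)$. The word inside the first stretch determines the reduction of the word inside the second, up to $O(1)$ possibilities. Given the heights inside both stretches, both pairs have consecutive heights with probability $O(n^{-2})$. There are $O(n^2\ell)$ choices of $s,t,t^*$, and the sum over $s^*$ converges by \eqref{words}. So the expectation is $O(\ell)$. Markov's inequality now gives (T5) with probability at least $3/4$.
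\end{proof}

\section{Proof of Theorem~\ref{main-2}}\label{sec:5}

Let $\alpha$ and $\alpha'$ be equivalent typical arcs of length $n$. We match all but boundedly many of their passages, and then compare the order of the matched passages in height and along the arcs.

A \emph{place} is the set of passages whose positions lie within $O(\ell)$ of a given point. Close pairs are \emph{independent} if they form a forest. By Lemma~\ref{geometry}(a) and (T3), in either arc, $j\le3$ places carry at most $j$ independent close pairs.

\subsection*{Common probes}

The two arcs have the same patterns. A pattern that is clean in both gives a \emph{common probe}, which has a height in each arc. Type $i$ is \emph{free} at a visited edge $e$ if no visited edge of color $a_i$ or $b_i$ bounds either room of $e$. By (T2), all but at most $2000$ types are free at $e$.

\begin{lemma}\label{probe}
Let $P$ be a common probe with the color of a visited edge $e$, whose type is free at $e$. Then the signed number of passages through $e$ below the height of $P$ is the same in both arcs. In particular, two common probes of different types have the same height order in both arcs.
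\end{lemma}

\begin{proof}
Let $g$ take the edge of $P$ to $e$. Each of $gA$ and $gA'$ enters one room of $e$ through an unvisited edge, crosses $e$, and leaves through an unvisited edge. It meets $U$ nowhere else.

Since the type is free, neither room of $e$ is one of the two inner rooms of the pattern. So both arcs visit the rooms of $e$ only before these inner rooms, or both only after. Thus $g$ is ordered, and Lemma~\ref{first} gives the first statement. For the second, let $e$ be the edge of the other probe.
\end{proof}

\begin{lemma}\label{dense}
Let $G=\rho\ell^2$. In either arc, every interval of length $G$ in a window contains a common probe of each available type.
\end{lemma}

\begin{proof}
Call a segment \emph{bare} in an arc if, for some available type, it contains no common probe of that type. Let $u$ be the total number of bare segments in the two arcs. Let $\beta$ be the number of patterns that are clean in exactly one arc. By (T4), $\beta\ge uM/2$.

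Consider a pattern that is clean in $\alpha$ but not in $\alpha'$. Some edge $e$ bounding one of its inner rooms is crossed by $A'$ toward the first room of the trunk. This passage $t$ is a repeat. The lift $A$ never crosses $e$ in that direction.

Suppose that neither neighbor of the segment of $t$ is bare in $\alpha'$. Choose common probes in these two neighbors, of different types free at $e$. If a neighbor does not exist, use the end of the window. By Lemma~\ref{probe}, the signed number of passages through $e$ between the two probes is the same in both arcs. So $A'$ crosses $e$ again between them, within $6\rho$ of $t$ and within the span.

A given $t$ arises from at most three patterns. The same argument applies with the arcs exchanged, so (T4) and (T5) give
\[uM/2\le\beta\le6uM/100+2M\ell.\]
Hence $u\le5\ell$, whereas an interval of length $G$ contains more than $5\ell$ segments.
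\end{proof}

Two common probes at distance at least $G$ in one arc have the same order in both. Indeed, if they have the same type, then a common probe of another type lies between them.

If two common probes in a window are within distance $d\ge G$ in $\alpha$, then they are within distance $6ndG$ in $\alpha'$. To see this, note that at most $5nd$ passages lie between them in $\alpha$. These include every common probe that lies between them in $\alpha'$ at distance at least $G$ from both. Now apply Lemma~\ref{dense}. The same argument applies to a probe and an end of the window.

Cut each window into \emph{cells} at common probes whose spacing in $\alpha$ is between $n^{-0.99}$ and $3n^{-0.99}$. The same probes cut it into corresponding cells in $\alpha'$. By the above, every cell has length at most $\sigma/100$ in both arcs. Moreover, for each cell and each available type, some common probe of that type lies in that cell in both arcs.

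\subsection*{Matching the passages}

Fix a visited edge $e$. Join two passages through $e$, from either arc, when their cells are at most $10$ apart. The connected components are the \emph{clusters}. The \emph{range} of a cluster is the smallest interval of cells containing it. By (T3), a cluster has at most two passages from each arc, so its range has at most $31$ cells.

Apply Lemma~\ref{probe} to probes in the cells just below and just above the range, or to the ends of the window. It shows that the cluster has the same signed number of passages in both arcs. There are thus two possibilities.
\begin{itemize}
\item A \emph{single} cluster has one passage in each arc, with the same sign. We match these two passages. Their cells are equal or adjacent, again by Lemma~\ref{probe}.
\item A \emph{double} cluster has two passages in one arc, and two or none in the other.
\end{itemize}

Two clusters \emph{meet} if they lie on different edges of one color and their ranges overlap. Their passages are then close in each arc. Two clusters on the same edge cannot meet the same single cluster.

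We can write $\Lambda(g)$ as a sum over pairs of clusters whose edges are related by $g$. A pair that does not meet contributes equally in both arcs. So, for ordered $g$,
\begin{equation}\label{meet}
\text{the meeting pairs have the same total contribution to $\Lambda(g)$ in both arcs.}
\end{equation}

\begin{lemma}\label{double}
Suppose that a cluster $X$ has two passages in $\alpha$ which are not a tight pair. Then it has two passages in $\alpha'$, and the upper ones have the same sign. Every passage whose height lies between the two in $\alpha$ is single, and lies between the two in $\alpha'$.
\end{lemma}

\begin{proof}
Let $r$ lie between them in $\alpha$. By (T3), $r$ is single, and $X$ and the various choices of $r$ lie in mutually disjoint places. Let $g_r$ take the edge of $r$ to that of $X$. It is ordered by Lemma~\ref{geometry}(c).

Any other meeting pair $(Y,Z)$ for $g_r$ has $Y$ near $X$ and $Z$ near $r$. In $\alpha$, the passages of $X$ and $r$ already give two independent close pairs in these two places. So $Y$ or $Z$ has no passage in $\alpha$. Call such a cluster \emph{hidden}; it has two passages in $\alpha'$.

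Suppose first that $X$ has two passages in $\alpha'$. A hidden cluster would give a third independent close pair in $\alpha'$. So $(X,r)$ is the only meeting pair, and by \eqref{meet} it contributes equally in both arcs. If the two signs in $X$ agree, the contribution vanishes exactly when $r$ lies between the two passages. If they differ, it is nonzero exactly in that case, and it then determines the upper sign. This gives the conclusion.

Suppose now that $X$ has no passage in $\alpha'$. Then $(X,r)$ contributes $\pm2$ in $\alpha$, so another meeting pair contributes in $\alpha'$. Take two choices $r_1,r_2$, with such pairs $(Y_1,Z_1)$ and $(Y_2,Z_2)$ containing hidden clusters $H_1$ and $H_2$. In $\alpha'$ we have close pairs
\[\text{within }H_1,\qquad\text{within }H_2,\qquad Y_1Z_1,\qquad Y_2Z_2,\qquad r_1r_2,\]
all in three places. If $H_1\ne H_2$, the first four are independent. So $H_1=H_2$, and this cluster must be $Y_1=Y_2$. If $Z_1\ne r_1$, the last four are independent. So $Z_1=r_1$. Then $H_1$ and $X$ are distinct clusters on one edge that both meet $r_1$, a contradiction.
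\end{proof}

The lemma also holds with the arcs exchanged. For the clusters it covers, match the lower passages with each other and the upper passages with each other. Every unmatched passage belongs to a tight pair, so each arc has at most $2C_2$ of them.

\subsection*{The order of the heights}

\begin{lemma}\label{height}
Two matched passages with opposite height orders in the two arcs form a loose pair of $\alpha$.
\end{lemma}

\begin{proof}
Call such a pair \emph{reversed}. Its two clusters meet.

First let $s,t$ be a reversed pair of singles that are not near. By \eqref{meet}, another meeting pair for the same deck transformation contributes unequally. Both of its clusters have passages in one of the arcs. Neither is double, since that arc would otherwise have three independent close pairs in two places. So they form a second reversed pair $s^*,t^*$ of singles, near $s$ and $t$ respectively. It is disjoint from $s,t$, since two clusters on one edge cannot meet the same single.

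Thus every reversed pair $s,t$ of singles lies in $j\in\{1,2\}$ places carrying $j$ disjoint close pairs of singles, one of which is $s,t$. Suppose that a passage $r$ lies between $s$ and $t$ in height in $\alpha$. The close pair $r,s$ is independent of these $j$ pairs, so $r$ lies in a new place. If $r$ is not single, its cluster gives one more close pair. If $r$ is single, then it is reversed with $s$ or $t$, and the previous paragraph gives a close pair joining another passage near $r$ to the old places. Either way, $j+1$ places carry $j+2$ independent close pairs, which is impossible. So reversed singles have consecutive heights in $\alpha$, and hence form a loose pair.

Finally, let $X$ be a matched double cluster, and let $t$ be a matched passage whose cluster meets $X$. By (T3), $t$ is single. If $t$ lies between the passages of $X$ in one arc, then it does so in both, by Lemma~\ref{double}. Otherwise, choose a passage $r$ between them. The heights of $r$ and $t$ are not consecutive, so $r,t$ is not reversed. Hence $t$ lies on the same side of $X$ in both arcs.
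\end{proof}

\subsection*{The order along the arcs}

\begin{lemma}\label{time}
The matched passages occur in the same order along $\alpha$ and along $\alpha'$.
\end{lemma}

\begin{proof}
For a cluster $X$, let $\chi_X(t)=\eps_t$ if $t\in X$, and $\chi_X(t)=0$ otherwise. We first show that, for distinct clusters $X$ and $Y$,
\begin{equation}\label{bracket}
[\chi_X,\chi_Y]\text{ has the same value in both arcs.}
\end{equation}
Choose two different types, each free at the edges of both $X$ and $Y$. Take common probes $P^\pm$ of the first type in the cells just above and just below the range of $X$. Take probes $Q^\pm$ of the second type for $Y$ in the same way. Let $g_1$ carry the edge of $P^+$ or $P^-$ to that of $X$, and let $g_2$ carry the edge of $Q^+$ or $Q^-$ to that of $Y$.

Both $g_1$ and $g_2$ are ordered, as in Lemma~\ref{probe}. The two translated lifts leave $U$ through different edges, so they share no room outside $U$. The two patterns have no edge in common, so $g_1^{-1}g_2$ is ordered. Hypotheses (a) and (b) of Lemma~\ref{second} follow from Lemma~\ref{probe}. Now $\chi_X$ is a signed sum of the two functions $\varphi_{g_1}$, and $\chi_Y$ is a signed sum of the two functions $\varphi_{g_2}$. At an end of a window, the missing function is replaced by zero or by the coboundary mentioned after Lemma~\ref{second}. So \eqref{bracket} follows by bilinearity. In particular, any two singles occur in the same order along both arcs.

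Now let $X=\{t_1,t_2\}$ be a matched double cluster. Choose $r$ between $t_1$ and $t_2$ in height, and let $g_r$ be as in Lemma~\ref{double}. By (T3), in either arc, the places of $X$ and $r$ contain no close pairs except among $t_1,t_2,r$. So all their other passages are single.

Let $s$ be a single near $X$. Choose a type that is free at $e_s$ and whose colors are absent from the place of $r$ in both arcs. This is possible by (T2). Take probes $Q^\pm$ of this type around $s$, with transformations $g_2$ as before. We check the hypotheses of Lemma~\ref{second} for $g_1=g_r$.

The passages of $g_rA$ and $g_rA'$ through edges bounding rooms of $U$ come from the place of $r$. They are singles, so they occur in the same order along both arcs. They are close to no other passage in the two places, except that $r$ is close to $t_1$ and $t_2$ and lies between them in both arcs. Together with Lemma~\ref{probe}, this gives (a) and (b). By the choice of type, these lifts do not cross the edges through which $g_2A$ leaves $U$, which gives (c). For the same reason $Q^\pm$ lie outside the place of $r$, so $g_r^{-1}g_2$ is ordered.

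Hence $[\varphi_{g_r},\chi_s]$ has the same value in both arcs. The function $\varphi_{g_r}$ is supported near $X$, and takes equal values on matched passages. Let $d_i$ be the difference between the values of $\sgn(s-t_i)$ in the two arcs, where passages are compared by their order along the arc. The terms coming from singles agree, so
\[\varphi_{g_r}(t_1)\,d_1+\varphi_{g_r}(t_2)\,d_2=0.\]
By \eqref{bracket} we also have $\eps_{t_1}d_1+\eps_{t_2}d_2=0$. Since $r$ is the only passage of $g_rA$ between $t_1$ and $t_2$ on their edge,
\[\varphi_{g_r}(t_1)/\eps_{t_1}-\varphi_{g_r}(t_2)/\eps_{t_2}=\pm1.\]
Therefore $d_1=d_2=0$.

So $t_1$ and $t_2$ keep their order relative to all other passages near $X$. They keep their order relative to the remaining matched passages by Lemma~\ref{geometry}(a). This also fixes their mutual order, unless they are consecutive along both arcs. In that case they follow the same passage in both arcs, or begin both arcs, and the alternation of signs fixes their order.
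\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-2}]
The relative order of $h_1,\dots,h_n$ is a uniformly random permutation. By Lemma~\ref{typical}, at least $n!/2$ permutations arise from typical arcs. Choose one typical arc for each of them.

Fix a chosen arc $\alpha$, and let $\alpha'$ be a chosen arc equivalent to it. By Lemmas~\ref{double}, \ref{height} and~\ref{time}, the permutation of $\alpha'$ is obtained from that of $\alpha$ by deleting at most $2C_2$ entries, reversing some loose pairs, and inserting at most $2C_2$ entries. By (T5), there are at most $2^{C_2\ell}\,n^{O(1)}=n^{O(1)}$ ways to do this. So each equivalence class contains polynomially many chosen arcs, and the theorem follows.
\end{proof}

\end{document}
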